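\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\seq}[1]{{\left\langle{#1}\right\rangle}}
\newcommand{\rest}[1]{\!\upharpoonright\!{#1}}
\newcommand{\w}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\EE}{\mathcal E}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{The threshold for inherent enumerability of jump-traceability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that if $c<1$, then every set which is jump-traceable at order $c\log_2 n$ is computable from a c.e.\ set which is jump-traceable at order $O(\log^2 n)$ and obeys every cost function that the given set obeys. This extends the theorem of Diamondstone, Greenberg and Turetsky that strong jump-traceability is inherently enumerable. The range of $c$ is optimal. For $c=1$ there may be no c.e.\ upper bound which is jump-traceable at any polylogarithmic order. For $c>1$ there is a perfect $\Pi^0_1$ class of $c\log_2 n$-jump-traceable sets, most of which are computable from no c.e.\ set at all.
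\end{abstract}

\maketitle

\section{Introduction}

Some notions of computational weakness are so restrictive that all their instances come from computable enumerations. The first example arose in algorithmic randomness: Nies \cite{Nies05} showed that each $K$-trivial set lies Turing below a c.e.\ $K$-trivial set. Other notions are flexible enough to hold of continuum many sets. The hierarchy of jump-traceability displays both kinds of behaviour, and in this paper we locate the point at which one gives way to the other.

\begin{definition}[see \cite{FNS}]
An \emph{order function} is a computable, nondecreasing, unbounded function $h$ with $h(0)>0$. A \emph{c.e.\ trace} for a partial function $\psi$ is a uniformly c.e.\ sequence $\seq{T(n)}$ of finite sets with $\psi(n)\in T(n)$ whenever $\psi(n)$ is defined. A set $A$ is \emph{$h$-jump-traceable} if each $A$-partial computable function has a c.e.\ trace with $|T(n)|\le h(n)$ for all $n$. It is \emph{strongly jump-traceable} if this holds for all order functions~$h$.
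\end{definition}

Logarithms are to base $2$. For a real-valued function $g$, we call $A$ $g$-jump-traceable if it is $h$-jump-traceable for an order function $h$ with $h(n)\le g(n)$ for almost all $n$. Finitely many components of a trace can always be replaced by sets of size at most one, so only the eventual behaviour of a bound matters.

At the slow end of the hierarchy, Downey and Greenberg \cite{DG} proved that strongly jump-traceable sets are $K$-trivial. Diamondstone, Greenberg and Turetsky \cite{DGT} then proved that every strongly jump-traceable set is computable from a c.e.\ one. Their method also applies to a single order, if it is slow enough. When it is used to obtain $K$-triviality, and with it a jump-traceable c.e.\ upper bound, it needs doubly exponentially many inputs with trace bound $m$, and so an order of roughly doubly logarithmic growth. Later work has refined the c.e.\ upper bounds of $K$-trivial sets \cite{GMNT} and has partially relativised the theory \cite{GNT}; see also the survey \cite{GT}.

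At the fast end, Nies \cite{Nies06} built a perfect $\Pi^0_1$ class of sets which are jump-traceable at an exponential order. The best bound of this kind known to us appears in \cite[Section~3]{Blog}: there are continuum many $n^{1+\epsilon}$-jump-traceable sets. It is suggested there that at the order $n$ there are only countably many. Logarithmic orders have so far appeared in connection with $K$-triviality. Every $K$-trivial set is $O(\log n)$-jump-traceable \cite{HKM}, this cannot be improved to $o(\log n)$ \cite{Turetsky}, and a c.e.\ set which is jump-traceable at a small multiple of $\sqrt{\log n}$ is $K$-trivial \cite{CDG}.

To state our main result we recall cost functions, in the form used in \cite{DGT}. A \emph{monotone approximation} is a uniformly computable sequence $\seq{d_s}$ of functions from $\w$ to the nonnegative rationals, such that $d_s(x)$ is nonincreasing in $x$ and nondecreasing in $s$. Its limit $d$ is a \emph{cost function} if it is finite and $\lim_x d(x)=0$. For a computable approximation $\seq{A_s}$, we write $\sum d_s(A_s)$ for the sum, over those $s$ with $A_s\ne A_{s-1}$, of $d_s(x_s)$, where $x_s$ is the least place of disagreement.

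\begin{definition}
A set $A$ \emph{obeys} a cost function $d$ if $\sum d_s(A_s)<\infty$ for some computable approximation $\seq{A_s}$ of $A$ and some monotone approximation $\seq{d_s}$ of~$d$.
\end{definition}

\begin{theorem}\label{thm_main}
Let $c<1$, and let $A$ be $c\log n$-jump-traceable. Then $A$ is computable from a c.e.\ set $W$ such that:
\begin{enumerate}
\item $W$ is $O(\log^2 n)$-jump-traceable; and
\item $W$ obeys every cost function that $A$ obeys.
\end{enumerate}
\end{theorem}

The main theorem of \cite{DGT} is a special case.

\begin{corollary}[\cite{DGT}]
Each strongly jump-traceable set lies Turing below a strongly jump-traceable c.e.\ set.
\end{corollary}

\begin{proof}
A strongly jump-traceable set obeys all benign cost functions \cite[Section~2]{DGT}. Hence so does the set $W$ of Theorem \ref{thm_main}. A c.e.\ set obeying all benign cost functions is strongly jump-traceable \cite{GN}.
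\end{proof}

\begin{corollary}
If $c<1$, then every $c\log n$-jump-traceable set is superlow. In particular, there are only countably many such sets.
\end{corollary}

\begin{proof}
A c.e.\ set which is jump-traceable at some order is superlow \cite{Nies06}, and superlowness passes down under Turing reducibility.
\end{proof}

Theorem \ref{thm_main} fails as soon as $c$ reaches $1$.

\begin{theorem}\label{thm_endpoint}
There is a $\log n$-jump-traceable set $A$ such that no c.e.\ set computing $A$ is $(\log n)^d$-jump-traceable, for any $d$.
\end{theorem}

\begin{corollary}
Let $c>0$. Every $c\log n$-jump-traceable set is computable from a c.e.\ set which is jump-traceable at a polylogarithmic order if and only if $c<1$.
\end{corollary}

Just above the threshold, no form of enumerability survives.

\begin{theorem}\label{thm_perfect}
For every order function $\varphi$ there is a perfect $\Pi^0_1$ class all of whose members are $(\log n+\varphi(n)\log\log n)$-jump-traceable.
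\end{theorem}

So for $c>1$ there are continuum many $c\log n$-jump-traceable sets, and all but countably many of them are computable from no c.e.\ set. This lowers the bound $n^{1+\epsilon}$ of \cite{Blog} to one with the optimal leading term, and refutes the suggestion made there.

Two questions remain. We do not know whether $O(\log^2 n)$ can be replaced by $O(\log n)$ in Theorem \ref{thm_main}. We also do not know whether every $\log n$-jump-traceable set is $\Delta^0_2$, or even lies below a c.e.\ set which is jump-traceable at some fast order.

Our positive results descend from the box-promotion method of \cite{CDG}. From \cite{DGT} we take the idea of passing conflicts down through levels of tests, and that of letting $W$ be the change set of a speed-up of an approximation. Counting conflicts by counting the leaves of a tree appears in \cite{GNT}, and in another form in \cite{DGT}. We replace the hypercubes of those papers by much smaller covering families. This costs us any absolute bound on the number of conflicts, and we show that a proportional bound is enough. The potential functions in the negative results are of the kind used in Spencer's tenure game \cite{Spencer}.

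We prove Theorem \ref{thm_main} in Sections \ref{sec_delta} and \ref{sec_ce}, Theorem \ref{thm_endpoint} in Section \ref{sec_endpoint}, and Theorem \ref{thm_perfect} in Section \ref{sec_perfect}. Throughout, $J$ is the universal functional given by $J^X(2^e(2z+1))=\Phi_e^X(z)$. A \emph{fork} of a set of binary strings is the longest common initial segment of two incomparable members. A finite set with $r\ge1$ maximal elements has exactly $r-1$ forks.

\section{Sets below the threshold are $\Delta^0_2$}\label{sec_delta}

In this section and the next, $A$ is $c\log n$-jump-traceable, where $0<c<1$; we may take $c$ rational. Fix rationals $\lambda,\beta,\theta,\gamma$ such that
\[
\lambda>2,\quad c\log\lambda<1,\qquad 1/\lambda<\beta<1/2,\qquad 2\beta<\theta<1,\qquad 1<\gamma<2,\quad \gamma\theta<1.
\]

\subsection{Discussion}

We test a string $\rho$ by making a functional converge on the oracles extending $\rho$ and waiting for the trace to respond. An input whose trace has size at most $m$ cannot respond to $m+1$ pairwise incomparable tests. Suppose that we make $t$ tests and want to prevent $\beta t$ incomparable ones from being confirmed. It suffices to have a family of $(m+1)$-element sets of tests, one for each input, such that every set of $\beta t$ tests contains a member of the family. For $t$ large compared with $m$, this takes about $\beta^{-m}$ inputs, and we have $\lambda^m$.

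To decide which way $A$ goes at a node $\s$, we test both $\s0$ and $\s1$. If both are confirmed, then these two tests have added one string to an antichain. So as $\beta<1/2$, a fixed proportion of the nodes tested must be decided. The rest can be passed on to a smaller collection of inputs. This is where the constant $1$ comes from.

\subsection{Pools}

The following is a variant of the usual probabilistic construction of Tur\'an systems.

\begin{lemma}\label{lem_family}
Given $N\ge2$ and $m\ge1$, we can compute a family $\EE$ of at most $2N^3\beta^{-(m+1)}$ subsets of $\{1,\dots,N\}$, each of size $m+1$, with the following property. Suppose that $t\le N$, that $G\subseteq\{1,\dots,t\}$ is partitioned into classes of size at most $F$, and that $|G|>\beta t+Fm$. Then some member of $\EE$ is a subset of $G$ which meets each class at most once.
\end{lemma}

\begin{proof}
Fix $t$. We may take $F$ to be the size of the largest class, so there are at most $(t+1)^t<\exp(N^2)$ partitioned sets to consider. Given one of them, a uniformly random $(m+1)$-tuple from $\{1,\dots,t\}$ has its entries in $m+1$ different classes with probability at least $\prod_{i\le m}(|G|-iF)/t>\beta^{m+1}$. So $\lceil N^2\beta^{-(m+1)}\rceil$ independent tuples all fail with probability at most $\exp(-N^2)$. Hence some list of this many tuples works for all the partitioned sets, and we can search for one. Discard the tuples with repetitions, and take the union over $t\le N$.
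\end{proof}

A \emph{pool} $P_N$, for $N\ge 2$, is a device to which a construction may submit up to $N$ strings, one at a time. The submissions are called \emph{tests}; submitting a string twice makes two tests. At some later time a test may be \emph{confirmed}.

\begin{lemma}\label{lem_pools}
An effective construction may assume that it is given a constant $C\ge1$ and pools $P_N$, for all $N\ge2$, with the following properties.
\begin{enumerate}
\item[(P1)] Every test which is an initial segment of $A$ is eventually confirmed.
\item[(P2)] Suppose that $t$ tests have been submitted to $P_N$. Let $G$ be a set of confirmed tests in $P_N$, partitioned into classes of size at most $F$, such that tests in different classes are incomparable. Then $|G|\le\beta t+FC\lceil\log N\rceil$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be a c.e.\ trace for $J^A$ with $|U(n)|\le\max\{1,c\log n\}$ for $n\ge1$. Uniformly in an index $e$, we run the construction and define a functional $\Psi$. By the recursion theorem we may assume that $\Psi=\Phi_e$, so that $T(z)=U(2^e(2z+1))$ traces $\Psi^A$.

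If $z\in[\lambda^m,2\lambda^m)$ then $|T(z)|\le\max\{1,c(e+3)+cm\log\lambda\}$. Since $c\log\lambda<1$ and $\beta\lambda>1$, we can compute from $e$ a number $C$ such that for all $l\ge1$, with $m=Cl$,
\[
|T(z)|\le m\ \text{ for all }z\in[\lambda^m,2\lambda^m),\qquad\text{and}\qquad 2^{4l+1}\beta^{-(m+1)}\le\lambda^m-1 .
\]
These intervals are disjoint. For $N$ with $\lceil\log N\rceil=l$, let $\EE_N$ be given by Lemma \ref{lem_family} with $m=Cl$. For fixed $l$ these families have at most $2^{4l+1}\beta^{-(m+1)}$ members in total. So we can assign distinct inputs $z(N,E)$ to the pairs with $E\in\EE_N$, in such a way that $|T(z(N,E))|\le C\lceil\log N\rceil$.

Let $\rho_1,\rho_2,\dots$ be the tests submitted to $P_N$, in order. Let $\Psi^X(z(N,E))$ be the least $i\in E$ such that $\rho_i$ is defined and is an initial segment of $X$. We confirm the $i$th test once we see that for each $E\in\EE_N$ containing $i$, the set $T(z(N,E))$ contains some $j\in E$ with $j\le i$ and $\rho_j$ comparable with $\rho_i$.

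If $\rho_i\prec A$, then $j=\Psi^A(z(N,E))$ is such a number, which gives (P1). If (P2) fails, then some $E\in\EE_N$ indexes pairwise incomparable confirmed tests. For $i\in E$, the only possible witness to confirmation is then $j=i$. So $E\subseteq T(z(N,E))$, which is too many elements.
\end{proof}

\subsection{The ladder}

The \emph{ladder} has a \emph{rung} for each $j<\w$, which uses the pool $P_{2^{j+D}}$; the constant $D\ge1$ is chosen below. The \emph{rank} of a node $\s\in2^{<\w}$ is the lowest rung on which it has been put so far ($\infty$ if there is none). To \emph{put $\s$ on rung $j$}, we do nothing if its rank is at most $j$, and otherwise we submit $\s0$ and $\s1$ to the pool of rung $j$. If both tests are confirmed, we say that $\s$ \emph{splits} on rung $j$. A node which splits on a rung $j>0$ is automatically put on rung $j-1$. A node which splits on rung $0$ is \emph{stuck}.

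\begin{lemma}\label{lem_ladder}
We can compute $D$ from $C$ so that the following holds. Suppose that for each $j$, at most $\gamma^j$ nodes are put on rung $j$ other than automatically. Then no rung is asked to take more tests than its pool allows, and only finitely many nodes ever become stuck.
\end{lemma}

\begin{proof}
Consider any moment up to and including a first overflow, and let $b_j$ be the number of nodes that we have put, or are trying to put, on rung $j$. The nodes which have split on rung $j+1$ are forks of the set of confirmed tests on that rung. So that set contains an antichain of at least the same size. By (P2) with $F=1$,
\[
b_j\le\gamma^j+\theta b_{j+1}+C(j+1+D).
\]
Since $b_j=0$ for large $j$, we get
\[
b_j\le\sum_{l\ge0}\theta^l\bigl(\gamma^{j+l}+C(j+l+1+D)\bigr)\le E_0\bigl(\gamma^j+C(j+1+D)\bigr),
\]
where $E_0$ depends only on $\theta$ and $\gamma$. As $\gamma<2$, we can choose $D$ so that this is at most $2^{j+D-1}$ for all $j$. Then there is no overflow, and rung $0$ receives finitely many nodes.
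\end{proof}

\begin{proposition}\label{prop_delta}
The set $A$ is $\Delta^0_2$.
\end{proposition}

\begin{proof}
List all nodes effectively, and put the $j$th one on rung $j$. Suppose that $\s\prec A$ is never stuck. Then $\s$ does not split on the rung of its final rank. By (P1), exactly one of its two tests there is confirmed, namely $A\rest{(|\s|+1)}$. Given $\s$, the oracle $\emptyset'$ can find the final rank and this test. So $\emptyset'$ computes $A$, starting from an initial segment longer than all the stuck nodes.
\end{proof}

\section{A c.e.\ set computing a set below the threshold}\label{sec_ce}

We now prove Theorem \ref{thm_main}. Fix a computable approximation $\seq{A_r}$ of $A$ by finite sets. We apply Lemma \ref{lem_pools} afresh, with a new ladder.

\subsection{Discussion}

We choose a subsequence $\seq{B_t}$ of $\seq{A_r}$ and let $W$ be its change set. Thus $W_t$ consists of the codes of the pairs $(x,k)$, with $k\ge1$, such that $B_0(x),\dots,B_t(x)$ changes value at least $k$ times; we assume that the code of $(x,k)$ is at least $x$. Then $W=\bigcup_t W_t$ is c.e.\ and computes $A$. Also, $W_t\rest u$ does not change while $B_t\rest u$ does not.

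Two kinds of \emph{clients} ask us to test strings before we accept a change. A jump client protects a computation $J^W(n)$. A cost client wants expensive changes to be tested thoroughly. Both face the problem that a test may receive no answer, and then its slot in the pool is wasted. So each client has a sequence of pools, and moves a string down through them one level at a time, much as weight is fed gradually in the golden run method \cite{Nies05}. A string reaches level $k$ only after passing level $k+1$. If two incomparable strings pass level $k+1$, they create a fork there, and the fork pays for both of their tests at level $k$.

The same fork might be created again and again, if the approximation oscillates at one node. The ladder limits this to logarithmically many repetitions, and the classes in (P2) let us tolerate that many. This is the source of the second logarithm in the bound for $W$.

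\subsection{Construction}

The clients are numbered $i\ge1$. For $k<\w$, \emph{level $k$} of client $i$ is the pool $P_N$ with $N=(2i+1)2^k$. These pools are distinct from each other and from those of the ladder. Fix an integer $a$ with $\gamma^a\ge4$, and let $j(N)=\lceil a\log N\rceil$.

At any time, a client has at most one open \emph{query}. A query consists of a finite set $Q$ of strings, such that each element of $2^\w$ extends exactly one of them, together with a \emph{target} $\tau(\rho)\in\w\cup\{\infty\}$ for each $\rho\in Q$. When a query is opened, it is given an \emph{entry level} $k_0$ which is larger than $|Q|$, than its finite targets, and than the client's earlier entry levels. Members of $Q$ will be submitted to, and may \emph{pass}, the levels $k_0,k_0-1,\dots$ in turn. Let $\ell(\rho)$ be the lowest level that $\rho$ has passed in this query, or $k_0+1$ if there is none. Let $\ell(Q)=\min_{\rho\in Q}\ell(\rho)$. We say that $\rho$ is \emph{ready} if
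\[
\ell(\rho)\le\min\{\tau(\rho),\ell(Q)\}.
\]
A \emph{level-$k$ fork} of the query is a fork of the set of its members which have passed level $k$.

\medskip

At stage $s$ we do the following.

\medskip

\noindent\textbf{1.} Search for an $r$, larger than those found before, such that every test submitted so far (to any pool) which is an initial segment of $A_r$ has been confirmed. The search succeeds by (P1). Call $\alpha_s=A_r$ the \emph{sample}.

\medskip

\noindent\textbf{2.} Make the automatic moves on the ladder which are due. A test which was submitted for a currently open query \emph{passes} if $\alpha_s$ extends it. For each open query of a client $i$ and each $k$, put all its level-$k$ forks on rung $j((2i+1)2^k)$.

\medskip

\noindent\textbf{3.} For each open query, consider the member $\rho$ which $\alpha_s$ extends. If all these members are ready, then \emph{accept} the sample as the next term $B_t$, and let the clients $i\le t$ act as described below. Otherwise, submit each such $\rho$ which is not ready to level $\ell(\rho)-1$ of its client, unless this was already done in the present query. If the pool in question is full, then instead the client \emph{retires}: its query is discarded and it never acts again.

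\medskip

Queries are closed only at acceptances. If a query is closed when $B_t$ is accepted, its \emph{final member} is the one that $B_t$ extends. Note that the final member is ready.

\medskip

\noindent\emph{Jump clients.} Client $2n+1$ enumerates a set $V(n)$. Each of its queries has a distinguished member $\mu$ and an associated value. When $B_t$ is accepted, if the client has an open query and $\mu\prec B_t$, then it enumerates the value into $V(n)$; if $\mu\not\prec B_t$, it closes the query. If it now has no open query, and $J^{W_t}(n)$ converges in $t$ steps with use $u$, then it opens a query consisting of all strings of length $u$. The associated value is $J^{W_t}(n)$. The distinguished member is $\mu=B_t\rest u$, with target $0$. All other targets are $\infty$.

\medskip

\noindent\emph{Cost clients.} List all pairs consisting of a partial computable nonnegative rational array $d_v(x)$ and a partial computable binary array $X_v(x)$, so that each pair occurs infinitely often. Client $2e+2$ works with the $e$th pair. Suppose that when $B_t$ is accepted it has opened $q$ queries so far. It spends $t$ steps looking for a number $v>v_{q-1}$ (where $v_{-1}=-1$) such that $X_v\rest q=B_t\rest q$, and checking that $d_q(x)$ converges for all $x<q$. If it succeeds, it sets $v_q=v$ and $t_q=t$, closes its open query, if any, and opens query number $q$. The members of this query are:
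\begin{itemize}
\item $B_t\rest q$, with target $\infty$; and
\item for each $x<q$, the string $\nu_x$ consisting of $B_t\rest x$ followed by the bit $1-B_t(x)$. Its target is the least $k\ge0$ with $\gamma^{-k}\le d_q(x)$, or $\infty$ if $d_q(x)=0$.
\end{itemize}
Call a cost client \emph{good} if $\seq{d_v}$ is a monotone approximation of a cost function bounded by $1$, $\seq{X_v}$ is an approximation of $A$, and $\sum d_v(X_v)\le1$.

\subsection{Justification}

We first check that the construction runs properly, and then bound the number of tests at each level.

A client's pool $P_N$ causes at most $N$ nodes to be put on rung $j(N)$. If $j(N)=j$ then $N\le2^{j/a}$. So at most $2^{2j/a}\le\gamma^j$ nodes are put on rung $j$ other than automatically, and Lemma \ref{lem_ladder} applies.

Infinitely many samples are accepted. Otherwise, from some stage on the finite set of open queries is fixed, and so are their members which the samples extend. While such a member is not ready, it passes a new level at every stage. So eventually they are all ready, a contradiction. Hence $\seq{B_t}$ is a computable approximation of $A$.

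Fix a stage $s^*$ such that for each of the finitely many nodes $\s$ which ever become stuck, $\alpha_s\rest{(|\s|+1)}$ is the same for all $s\ge s^*$. A client $i\ge s^*$ does not act before stage $s^*$.

\begin{claim}\label{clm_mult}
Let $i\ge s^*$ and $N=(2i+1)2^k$. Each node $\s$ is a level-$k$ fork of at most $j(N)+1$ queries of client $i$.
\end{claim}

\begin{proof}
During each such query, both $\s0$ and $\s1$ are extended by samples taken after the query was opened. In particular, if there is such a query then $\s$ is never stuck. By the end of the first such query, $\s$ has rank at most $j(N)$. Suppose that $\s$ has rank $j$ when a later one is opened. By the choice of samples, both tests of $\s$ on rung $j$ are confirmed by the time $\s$ becomes a level-$k$ fork of that query. So $j>0$, and the rank of $\s$ drops. This can happen at most $j(N)$ times.
\end{proof}

\begin{claim}\label{clm_forks}
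There is a constant $E_1$ such that the following holds at all times, for all $i\ge s^*$ and all $k$. If $t$ tests have been submitted to level $k$ of client $i$, then the sum over this client's queries of their numbers of level-$k$ forks is at most $\theta t/2+E_1\log^2N$, where $N=(2i+1)2^k$.
\end{claim}

\begin{proof}
Let $\epsilon=\theta/2-\beta$, $f=j(N)+1$ and $F=\lceil f/\epsilon\rceil$. Consider the tests at this level which have passed; all of them are confirmed. Call one of them \emph{heavy} if more than $F$ of them (counting itself) extend it, and \emph{light} otherwise.

Sort the light tests according to the minimal light string that they extend. The classes have size at most $F$, and tests in different classes are incomparable. By (P2) there are at most $\beta t+FC\lceil\log N\rceil$ light tests.

The maximal heavy strings are pairwise incomparable, so there are at most $t/F$ of them. Hence the set of heavy strings has at most $t/F$ forks. The members of a query form an antichain. So its number of level-$k$ forks is at most its number of light tests plus the number of forks of its heavy tests. By Claim \ref{clm_mult}, the latter numbers add up to at most $ft/F\le\epsilon t$. The total is therefore at most $(\beta+\epsilon)t+FC\lceil\log N\rceil$, and $F=O(\log N)$.
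\end{proof}

For a given client, let $r_k$ be the number of its queries which are ever closed with a final member of target at most $k$. Let $n_k$ be the number of tests that it has submitted, or tried to submit, to level $k$ so far.

\begin{lemma}\label{lem_recurrence}
There is a constant $E_2$ such that for every client $i\ge s^*$, at all times up to and including its retirement (if it retires), and for all $k$,
\begin{equation}\label{eq_main}
n_k\le\sum_{l\ge0}\theta^l\Bigl(r_{k+l}+E_2\bigl(k+l+\log(2i+1)\bigr)^2\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
At most one query has entry level $k$, and it contributes at most $k$ to $n_k$. Consider any other query which contributes to $n_k$. Let $p\ge1$ be the number of its members which have passed level $k+1$; it contributes at most $p$. If $p\ge2$, then $p$ is at most twice the number $p-1$ of its level-$(k+1)$ forks.

Suppose that $p=1$, that $\rho$ is the member which passed level $k+1$, and that the query has been closed. The final member was ready, and $\ell(Q)\le k+1$ at that time, so it had passed level $k+1$. Hence it is $\rho$. When $\rho$ was submitted to level $k$ it was not ready, although $\ell(\rho)=\ell(Q)=k+1$. Therefore $\tau(\rho)\le k$, and the query is counted by $r_k$.

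At most one query has not been closed. So by Claim \ref{clm_forks},
\[
n_k\le k+1+r_k+\theta n_{k+1}+2E_1\bigl(k+1+\log(2i+1)\bigr)^2 .
\]
At any given time $n_k=0$ for large $k$, so we obtain \eqref{eq_main} by iterating.
\end{proof}

\begin{lemma}\label{lem_r}
For a jump client, $r_k=0$ for all $k$. For a good cost client, $r_k\le\gamma^k$ for all $k$, and $\sum_k\gamma^{-k}r_k<\infty$. Only finitely many clients of these two kinds retire.
\end{lemma}

\begin{proof}
A jump client closes a query only when the final member has target $\infty$.

Suppose that query $q$ of a good cost client is closed with final member $\nu_x$. Then
\[
X_{v_q}(x)=B_{t_q}(x)\ne B_{t_{q+1}}(x)=X_{v_{q+1}}(x).
\]
As $v_q\ge q$, the terms of $\sum d_v(X_v)$ with $v\in(v_q,v_{q+1}]$ add up to at least $d_q(x)\ge\gamma^{-\tau(\nu_x)}$. So the sum of $\gamma^{-\tau(\rho)}$ over all final members $\rho$ is at most $1$. It follows that $r_k\le\gamma^k$ and $\sum_k\gamma^{-k}r_k\le\gamma/(\gamma-1)$.

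For both kinds of client, \eqref{eq_main} and $\gamma\theta<1$ now give $n_k=O\bigl(\gamma^k+(k+\log(2i+1))^2\bigr)$, with a constant independent of $i\ge s^*$ and $k$. If $i$ is large, this is less than $(2i+1)2^k$ for every $k$, so client $i$ does not retire.
\end{proof}

\subsection{Verification}

The next two lemmas complete the proof of Theorem \ref{thm_main}.

\begin{lemma}
The set $W$ is $O(\log^2n)$-jump-traceable.
\end{lemma}

\begin{proof}
Let $n$ be large, so that Lemma \ref{lem_recurrence} applies to client $2n+1$ and this client does not retire. A value enters $V(n)$ only when the distinguished member of the query is ready, and so has passed level $0$. Each query has one value. Thus $|V(n)|\le n_0$, which is $O(\log^2n)$ by \eqref{eq_main}.

Suppose that $J^W(n)$ converges with use $u$. After this computation has appeared and $B_t\rest u$ has settled, any query that the client opens is never closed, and the client opens one whenever it has none. So some query is never closed. While a query with strings of length $u'$ stays open, $B_t\rest{u'}$ does not change, and neither does $W_t\rest{u'}$. So the value of the permanent query is $J^W(n)$, and it enters $V(n)$ at the next acceptance.

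Hence for a constant $E$, the function $J^W$ has a c.e.\ trace bounded almost everywhere by $E\log^2n$. This gives each $\Phi_e^W$ a c.e.\ trace bounded almost everywhere by $2E\log^2z$.
\end{proof}

\begin{lemma}
The set $W$ obeys every cost function that $A$ obeys.
\end{lemma}

\begin{proof}
Let $A$ obey $d$. After multiplying $d$ by a small positive rational, we may assume that infinitely many good clients work with a monotone approximation $\seq{d_v}$ of $d$. Fix one, with $i\ge s^*$, which does not retire. Since $\seq{X_v}$ and $\seq{B_t}$ both converge to $A$, every $t_q$ is defined. Now let $n_k$ denote the total number of tests at level $k$ of this client. By \eqref{eq_main} and Lemma \ref{lem_r},
\[
\sum_k\gamma^{-k}n_k\le\sum_l(\gamma\theta)^l\sum_k\gamma^{-k}\Bigl(r_k+E_2\bigl(k+\log(2i+1)\bigr)^2\Bigr)<\infty .
\]

Let $d'_q(x)=d_q(x)$ for $x<q$, and $d'_q(x)=0$ otherwise. This is a monotone approximation of $d$. Let $W'_q=W_{t_{q+1}}$. Suppose that $W'_{q-1}$ and $W'_q$ first differ at $y$, and that $d'_q(y)>0$, so $y<q$. Some $B_t$ with $t\in(t_q,t_{q+1}]$ differs from $B_{t_q}$ at or below $y$. It therefore extends a member $\nu_x$ of query $q$ with $x\le y$. As $d_q(x)\ge d_q(y)>0$, the target $k=\tau(\nu_x)$ is finite. When $B_t$ was accepted $\nu_x$ was ready, so it had been tested at level $k$ in query $q$. By the minimality of $k$, and since $d\le1$, we have $d'_q(y)\le d_q(x)\le\gamma^{1-k}$. We charge this cost to that test. Different $q$ charge different tests, so
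\[
\sum d'_q(W'_q)\le\gamma\sum_k\gamma^{-k}n_k<\infty.\qedhere
\]
\end{proof}

\section{Failure at the threshold}\label{sec_endpoint}

In this section we prove Theorem \ref{thm_endpoint}.

\subsection{Discussion}

To defeat a c.e.\ set $W$ which computes $A$, we change $A$ in order to force changes in $W$. Once $W$ has changed, we are free either to keep the new version of $A$ or to go back to the old one. The computations that we traced along the version we abandon waste room in our traces. Those along the version we keep can be preserved, and stop being a threat.

Give an input with room $r$ the weight $2^{-r}$. Then by abandoning the lighter version we prevent the total weight of the threats from growing. At the order $\log n$ this total is only just infinite. Replacing the base $2$ by a slightly larger one makes it finite, at the price of a small loss for each change.

\subsection{Construction}

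A \emph{box} is a pair $z=(e,n)$ with $e<\lfloor\log n\rfloor$, and its \emph{size} is $\lfloor\log n\rfloor$. There are $m2^m$ boxes of size $m$. We start with $A$ empty. At the beginning of stage $s$, for each of the first $s$ boxes $(e,n)$, if $\Phi_e^A(n)$ currently converges within $s$ steps, we \emph{record} for this box the initial segment of $A$ which is used, and enumerate the value into $T_e(n)$. A recorded string is \emph{live} if it is an initial segment of the current $A$, and \emph{dead} otherwise. Each box has at most one live string. The \emph{room} $r(z)$ is the size of $z$ minus its number of dead strings. We will keep $r(z)\ge1$.

There is a requirement for each tuple $(W,\Gamma,V,d)$ of indices for a c.e.\ set, a functional and a uniformly c.e.\ sequence of sets, and an integer $d\ge1$. The requirements which share an index for $W$ together define a $W$-partial computable function $\Theta^W$. The requirement is:
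\begin{quote}
if $\Gamma^W=A$ and $|V(n)|\le(\log n)^d$ for all $n\ge4$, then $V$ does not trace $\Theta^W$.
\end{quote}
Order the requirements by priority. At each stage the strongest one which is able to act does so, and this cancels the attempts of all weaker requirements.

A requirement with no current attempt acts by beginning one. If this happens at stage $s$, it chooses a large number $K$ and sets
\[
b=K^{d+1},\qquad \mu=2+\frac1{2b},\qquad S=\lceil2\mu^K(s+36b^2)\rceil+3 .
\]
It reserves the next $S$ inputs $n\ge4$ beyond all those reserved earlier. We choose $K$ so large that:
\begin{enumerate}
\item[(a)] $(\log n)^d<b$ for each reserved input $n$; and
\item[(b)] for each current attempt of a stronger requirement, with parameters $K_*$ and $\mu_*$, we have $\mu\le\mu_*$ and $2Sb\,\mu_*^{K_*+1-K}\le2^{-s-1}$.
\end{enumerate}
This is possible because $Sb=2^{K+o(K)}$ as $K\to\infty$, while $\mu_*>2$. For this attempt, the \emph{weight} of a box $z$ is $\mu^{K-r(z)}$.

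The attempt works on its inputs in order, in \emph{rounds}. It halts if it runs out of inputs, or if it sees $|V(n)|\ge b$ for its current input $n$. A round for $n$ goes as follows.

\medskip

\noindent\textbf{1.} Choose a \emph{witness} $x$ larger than all earlier witnesses and the lengths of all recorded strings. So $A(x)=0$.

\medskip

\noindent\textbf{2.} Whenever $\Gamma^W(x)=0$ with some use $u$, and no axiom for $\Theta^W(n)$ currently applies, define $\Theta^W(n)$ to be a new value, with use $u$. (This does not count as acting.) Wait until the current value of $\Theta^W(n)$ is in $V(n)$.

\medskip

\noindent\textbf{3.} Let $P$ be the set of boxes with a live string of length greater than $x$, and let $p$ be its total weight. If $p\ge1$, \emph{discard} $n$ and begin a round for the next input. Otherwise, save the current version of $A$, and \emph{flip}, by setting $A(x)=1$. Wait for $W$ to change below $u$.

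\medskip

\noindent\textbf{4.} Let $Q$ be the set of boxes which now have a live string of length greater than $x$, and let $q$ be its total weight. If $q<p$, \emph{restore} the saved version of $A$. In either case, begin another round for $n$.

\subsection{Verification}

Flips and restorations are called \emph{moves}. Each flip for $n$ follows the appearance of a new value in $V(n)$. So an attempt flips at most $b$ times for each input, makes at most $2Sb$ moves, and acts finitely often. Hence each requirement has a last attempt. A move with witness $x$ does not alter $A\rest x$, and each witness is used in at most two moves, so $A$ converges.

\begin{claim}\label{clm_room}
A move lowers the room of boxes by at most $1$, and does so only on a set of total weight less than $1$. Always $r(z)\ge1$, and $A$ is $\log n$-jump-traceable.
\end{claim}

\begin{proof}
Before a flip, no recorded string has a $1$ in position $x$. So the flip kills the live strings of the boxes in $P$ and revives nothing. A restoration revives exactly these strings, and kills those of the boxes in $Q$. The weights involved are $p<1$ and $q<p$ respectively. A box of weight less than $1$ has room greater than $K\ge1$, so its room remains positive.

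It follows that no box has more recorded strings than its size. So $|T_e(n)|\le\log n$ for $n\ge2^{e+1}$, and for these $n$ the value $\Phi_e^A(n)$, if defined, is in $T_e(n)$.
\end{proof}

\begin{claim}\label{clm_inputs}
No attempt runs out of inputs.
\end{claim}

\begin{proof}
Fix an attempt, begun at stage $s$. Call a box \emph{secure} if it has a live string of length at most the current witness $x$. A secure box remains so during the attempt. Let $\Lambda$ be the total weight of the insecure boxes. At the start, at most $s$ boxes have recorded strings, and $1-2/\mu\ge1/(6b)$, so
\[
\Lambda\le\mu^K\Bigl(s+\sum_mm(2/\mu)^m\Bigr)\le\mu^K(s+36b^2).
\]

Consider a move by a weaker attempt with parameters $K',\mu',S',b'$, begun at a stage $s'>s$. It lowers the room on a set of boxes $z$ with $r(z)>K'$ and $\sum(\mu')^{K'-r(z)}<1$. Since $\mu'\le\mu$, it raises $\Lambda$ by at most
\[
\sum\mu^{K-r(z)+1}=\mu^{K+1-K'}\sum\mu^{K'-r(z)}\le\mu^{K+1-K'}.
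\]
By (b), that attempt adds at most $2^{-s'-1}$ in all. So the weaker attempts together add at most $1$ to $\Lambda$.

Now we account for the attempt's own actions. When it discards an input, the choice of the next witness secures $P$, lowering $\Lambda$ by at least $1$. A flip raises $\Lambda$ by $(\mu-1)p$, and then there are two cases at step 4.
\begin{itemize}
\item If $q\ge p$, the next witness secures $Q$, lowering $\Lambda$ by at least $p$.
\item Suppose that $q<p$. The weaker attempts which acted since the flip used witnesses beyond all strings recorded before it, and so revived none of these. Thus just before the restoration, $P$ has weight at least $\mu p$. Its boxes are insecure, since $A\rest x$ has not changed. The restoration and the next witness secure $P$, and raise the weight of $Q\smallsetminus P$ by at most $(\mu-1)q\le(\mu-1)p$.
\end{itemize}
In both cases the net contribution of the round is at most $(\mu-2)p<1/(2b)$.

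So each discarded input accounts for a net decrease of at least $1/2$. If all $S$ inputs were discarded, we would have $\Lambda\le\mu^K(s+36b^2)+1-S/2<0$.
\end{proof}

Suppose that a requirement fails, and consider its last attempt. It does not halt, by (a) and Claim \ref{clm_inputs}. It does not wait forever at step 2, since then $\Gamma^W(x)=A(x)=0$, so $\Theta^W(n)$ is defined and its value appears in $V(n)$. It does not wait forever at step 3, since then $\Gamma^W(x)=0$ and $A(x)=1$. But it acts only finitely often, a contradiction. So all requirements are met, which proves Theorem \ref{thm_endpoint}. \qed

\section{Continuum many sets above the threshold}\label{sec_perfect}

In this section we prove Theorem \ref{thm_perfect}.

\subsection{Discussion}

As in \cite{Nies06,Blog}, we shrink a perfect tree so that the inputs in an interval $I_k$ are decided at the nodes of level $k$. When an input from $I_k$ converges above one child of such a node, the usual action is to move the node to that side. This may waste a value in the trace of every input from $I_{k+1}$, and it may happen $|I_k|$ times. We allow ourselves to move to the \emph{other} side instead, which also removes the offending computation from the tree. A potential function tells us which side to choose, and shows that the process ends.

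\subsection{Construction}

For a string $\rho$, we say that $n$ \emph{converges on} $\rho$ if $J^\rho(n)$ halts within $|\rho|$ steps. We define maps $f_s\colon2^{<\w}\to2^{<\w}$ such that $f_s(a0)$ and $f_s(a1)$ are incomparable extensions of $f_s(a)$, starting with the identity. If $b$ properly extends $a$, then to \emph{collapse $a$ to $b$} is to let $f_{s+1}(aw)=f_s(bw)$ for all strings $w$, leaving the other values unchanged. The \emph{level} of this collapse is $|a|$.

We use intervals $I_k=[n_k,n_{k+1})$, where $n_0=0$ and $n_1\ge16$. Let
\[
R_0=0,\qquad R_{k+1}=R_k+2^{k+1}|I_k|(2+R_k).
\]
Lemma \ref{lem_size} below gives an integer $M_k\ge1$, computed from $k$ and $R_k$ alone. Having found $R_k$, we choose $n_{k+1}>n_k$ so that $\varphi(\lfloor\sqrt{n_{k+1}}\rfloor)\ge2M_k+1$.

For $n\in I_k$, the \emph{current values} of $n$ at stage $s$ are the numbers $J^{f_s(a)}(n)$, for those $a$ of length $k$ such that $n$ converges on $f_s(a)$. Let $T(n)$ be the set of all numbers which are ever current values of $n$. A value is \emph{lost} when it ceases to be current.

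Fix $k$. The following quantities depend on the stage $s$:
\begin{itemize}
\item for $n\in I_k\cup I_{k+1}$, $u(n)$ is the number of $a$ of length $k$ such that $n$ does not converge on $f_s(a)$;
\item for $n\in I_{k+1}$, $v(n)$ is the number of level-$k$ collapses so far at which $n$ lost a value;
\item $g$ is the number of collapses so far of levels below $k$.
\end{itemize}
Let $C_n=\lceil\log n\rceil$ and $\lambda_n=2-1/C_n$, and define
\[
\Lambda_k=\frac1{2^k|I_k|}\sum_{n\in I_k}u(n)\;+\sum_{n\in I_{k+1}}\frac{\lambda_n^{v(n)}\,C_n^{\,u(n)-2^k(g+1)}}{n\,C_n^2}.
\]

At stage $s$, look for the least $k\le s$ for which there are $n\in I_k$, a string $a$ of length $k$, a bit $i$, and a string $b$ extending $ai$ with $|b|\le s$, such that $n$ converges on $f_s(b)$ but not on $f_s(a)$. If there is none, let $f_{s+1}=f_s$. Otherwise, either collapse $a$ to $b$, or collapse $a$ to its other child $a(1-i)$, whichever yields the smaller value of $\Lambda_k$.

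\subsection{Verification}

\begin{lemma}\label{lem_potential}
For each $k$, there are at most $R_k$ collapses of levels below $k$, and $\Lambda_k\le2+R_k$ at all stages.
\end{lemma}

\begin{proof}
We argue by induction on $k$; assume the first assertion for $k$. Initially $\Lambda_k\le2$, since $\sum_{n\ge16}1/(nC_n^2)\le1$. Collapses of levels above $k$ do not affect $\Lambda_k$. A collapse of level below $k$ raises the first term by at most $1$. It does not raise the second, since $u(n)$ grows by at most $2^k$ and $g$ grows by $1$.

Consider a level-$k$ collapse at $a$. One option keeps the side of $a0$, in that $f_{s+1}(a)$ extends $f_s(a0)$, and the other keeps the side of $a1$. Neither option increases any $u(n)$. The collapse to $b$ lowers the first term by at least $1/(2^k|I_k|)$. Now let $n\in I_{k+1}$. The only value that $n$ can lose is the one at the abandoned child. We compare the effect of the two options on the summand for $n$.
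\begin{itemize}
\item If $n$ converges on $f_s(a)$, or on neither $f_s(a0)$ nor $f_s(a1)$, no value is lost, and the summand does not grow.
\item If $n$ converges on exactly one of $f_s(a0)$ and $f_s(a1)$, keeping that side multiplies the summand by $1/C_n$. Keeping the other multiplies it by at most $\lambda_n$. The average of these factors is $1$.
\item If $n$ converges on both but not on $f_s(a)$, either option multiplies the summand by at most $\lambda_n/C_n\le1$.
\end{itemize}
So on average over the two options, and hence for the option that we choose, $\Lambda_k$ drops by at least $1/(2^{k+1}|I_k|)$.

Thus $\Lambda_k\le2+R_k$ always. As $\Lambda_k\ge0$, there are at most $2^{k+1}|I_k|(2+R_k)$ collapses of level $k$. This gives the first assertion for $k+1$.
\end{proof}

\begin{lemma}\label{lem_size}
There is an integer $M_k\ge1$, computable from $k$ and $R_k$, such that $|T(n)|\le\log n+M_k\log\log n$ for all $n\in I_{k+1}$.
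\end{lemma}

\begin{proof}
Collapses of levels above $k$ only extend the strings $f_s(a)$ with $|a|=k+1$, so they make $n$ lose no values. A collapse of level $k$ makes it lose at most one, and a collapse of a lower level at most $2^{k+1}$. At most $2^{k+1}$ values are never lost. So $|T(n)|\le2^{k+1}(1+R_k)+v(n)$, where $v(n)$ has its final value.

The summand for $n$ in $\Lambda_k$ is at most $2+R_k$, so
\[
v(n)\log\lambda_n\le\log n+\bigl(2+2^k(R_k+1)\bigr)\log C_n+\log(2+R_k).
\]
Also $\log\lambda_n\ge1-1/C_n$, so $1/\log\lambda_n\le1+2/C_n$. The lemma follows, since for $n\ge16$ we have $(2/C_n)\log n\le2$, $\log C_n\le2\log\log n$ and $\log\log n\ge2$.
\end{proof}

By Lemma \ref{lem_potential}, $f=\lim_sf_s$ exists. The class $[f]$ of paths through its range is perfect. It is the intersection of the decreasing sequence of uniformly computable closed sets $[f_s]$, and so it is a $\Pi^0_1$ class.

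Let $X\in[f]$, and suppose that $J^X(n)$ converges, where $n\in I_k$. Let $a$ be the string of length $k$ with $f(a)\prec X$. Then $n$ converges on $f(b)$ for some $b$ properly extending $a$. If it did not converge on $f(a)$, we would make a collapse of level at most $k$ at almost every stage. So it does, and $J^X(n)\in T(n)$.

Finally, fix $e$. Let $z$ be large, and let $n=2^e(2z+1)$, say $n\in I_{k+1}$. Then $n\le z^2$, so $\varphi(z)\ge2M_k+1$, and
\[
|T(n)|\le\lfloor\log z\rfloor+e+3+2M_k\lfloor\log\log z\rfloor\le\lfloor\log z\rfloor+\varphi(z)\lfloor\log\log z\rfloor .
\]
For large $z$ the right-hand side agrees with an order function which does not depend on $e$. So every $\Phi_e^X$ has a c.e.\ trace with the required bound. This proves Theorem \ref{thm_perfect}. \qed

\end{document}
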